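\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\so}{{\scriptscriptstyle\mathrm{I}}}
\newcommand{\st}{{\scriptscriptstyle\mathrm{I\hspace{-1pt}I}}}
\newcommand{\qo}{{\mathrm{i}}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bx}{\bar x}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}

\title{\bf Bethe vectors of $Y(\mathfrak{gl}(2|1))$ and $Y(\mathfrak{gl}(1|2))$\\
from the poles of the super-trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
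\maketitle

\begin{abstract}
\noindent We give a short proof of the explicit formulas of Pakuliak, Ragoucy and Slavnov
for the Bethe vectors of the super-Yangian $Y(\mathfrak{gl}(2|1))$. In the super-trace
formula we shift one set of Bethe parameters by a variable $t$, in the $R$-matrices only.
The result is a rational function of $t$ with simple poles, and each residue is a smaller
super-trace of the same kind. The explicit sums over partitions have the same residues and
the same value at infinity. The formulas for $Y(\mathfrak{gl}(1|2))$ and for dual Bethe
vectors are obtained as well.
\end{abstract}

\section{Introduction}

In the nested algebraic Bethe ansatz \cite{KR}, Bethe vectors (BVs) are defined by
induction on the rank of the symmetry algebra. The outcome can be written as a trace over
auxiliary spaces \cite{TV}, or as a super-trace in the graded case \cite{BR}. For the
calculation of scalar products and form factors one prefers explicit polynomials in the
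entries of the monodromy matrix. Such polynomials, in the form of sums over partitions of
the Bethe parameters, were found in \cite{BPRS} for $\mathfrak{gl}(3)$. Pakuliak, Ragoucy
and Slavnov \cite{PRS} found them for $\mathfrak{gl}(2|1)$ and $\mathfrak{gl}(1|2)$, and
their formulas were then applied in \cite{HLPRS1,HLPRS2}.

There are several routes to formulas of this type. In \cite{PRS}, as in \cite{BPRS}, one
extracts from the trace a recursion that adds one Bethe parameter, and checks it on the sums
over partitions. The check requires multiple commutation relations and the summation of the
unwanted terms that they produce. A second route, developed for $\mathfrak{gl}(N)$, combines
induction on the rank with the coproduct formula for BVs \cite{TV,KT}; see \cite{S} for an
exposition of the $\mathfrak{gl}(3)$ case. A third one defines BVs as projections of
products of currents in the Yangian double \cite{HLPRS3,LPR}. We also mention \cite{GMS},
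where the coefficients of multiple commutation relations are identified with lattice
partition functions.

Here we prove the main result of \cite{PRS}, namely the two expressions of its
proposition~7.1, by comparing two rational functions of one variable. We replace $v_j$ by
$v_j+t$ in the $R$-matrices of the super-trace, and leave the monodromy matrices untouched.
The Yang--Baxter equation does not see this shift, so the super-trace stays symmetric in each
set of parameters. It is therefore enough to compute one residue in $t$, which we take at a
corner of the array of $R$-matrices. This residue puts an operator $T_{13}$ at the far left
and an operator $T_{22}$ at the far right, exactly where they stand in the explicit formulas.
The comparison can then be made term by term. There are no unwanted terms, and no multiple
commutation relation, summation identity or coproduct formula is needed.

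The ingredients are classical. The symmetry argument is the one of \cite{TV}. The reduction
at a corner is Korepin's argument for the domain wall partition function \cite{Kor}, and the
residue of Izergin's determinant \cite{Iz} is well known. For the undeformed BVs, the residue
at $v_j=u_k$ amounts to the action formula for $T_{13}$ of \cite{BPRS,HLPRS1}. Recovering
an object from its poles in an auxiliary shift is the idea behind the BCFW recursion for
scattering amplitudes \cite{BCFW}. What appears to be new is to shift the $R$-matrices alone,
so that the operators do not depend on $t$ and the residues determine the BV. Everything we
need from these works is proved below.

Section~\ref{sec:R} fixes the conventions, which are those of \cite{PRS}. The deformed
super-trace is introduced in section~\ref{sec:BV} and its residues are computed in
section~\ref{sec:rec}. Section~\ref{sec:expl} contains the main statement and ends its proof.
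Section~\ref{sec:rest} treats $\mathfrak{gl}(1|2)$ and the dual BVs. The recursions of
\cite{PRS} that add a single parameter are neither used nor rederived.

\section{Rational $R$-matrices and super-Yangians}\label{sec:R}

\subsection{Graded matrices}

The indices $1,2,3$ are graded by $([1],[2],[3])=(0,0,1)$ for $\mathfrak{gl}(2|1)$ and by
$(0,1,1)$ for $\mathfrak{gl}(1|2)$. The matrix unit $\EE_{ij}$ has parity $[i]+[j]$, and
$\str\EE_{ij}=(-1)^{[j]}\delta_{ij}$. All tensor products are graded, and $\EE_{ij}^{(p)}$
denotes $\EE_{ij}$ in the auxiliary space $p$. For a constant $c\neq0$ we set
\[
g(x,y)=\frac{c}{x-y},\qquad f(x,y)=1+g(x,y),\qquad
h(x,y)=\frac{f(x,y)}{g(x,y)}=\frac{x-y+c}{c},
\]
and $f_0(x,y)=f(x,y)$, $f_1(x,y)=f(y,x)$. The $R$-matrix is
\[
R(x,y)=1+g(x,y)P,\qquad P=\sum_{i,j}(-1)^{[j]}\,\EE_{ij}\otimes\EE_{ji},
\]
where $P$ is the graded permutation. It depends only on $x-y$ and satisfies the Yang--Baxter
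equation
$R_{12}(x,y)R_{13}(x,z)R_{23}(y,z)=R_{23}(y,z)R_{13}(x,z)R_{12}(x,y)$.
Multiplying matrix units, we find in both gradings
\begin{align}
P\,(\EE_{ij}\otimes\EE_{ij})&=(-1)^{[i]}\,\EE_{ij}\otimes\EE_{ij},&
(\EE_{ij}\otimes\EE_{ij})\,P&=(-1)^{[j]}\,\EE_{ij}\otimes\EE_{ij},\label{PEE}\\
P\,(\EE_{21}\otimes\EE_{32})&=(-1)^{[2]}\,\EE_{31}\otimes\EE_{22},&
(\EE_{21}\otimes\EE_{32})\,P&=(-1)^{[2]}\,\EE_{22}\otimes\EE_{31}.\label{PEF}
\end{align}
By \eqref{PEE}, $R(x,y)$ acts on $\EE_{ij}\otimes\EE_{ij}$ as the scalar $f_{[i]}(x,y)$ from
the left, and as $f_{[j]}(x,y)$ from the right.

\subsection{The super-Yangians $Y(2|1)$ and $Y(1|2)$}

The monodromy matrix is $T(x)=\sum\EE_{ij}\otimes T_{ij}(x)$. Its entry
$T_{ij}(x)=\delta_{ij}+O(x^{-1})$ is a series of parity $[i]+[j]$, and the defining relation
of the super-Yangian is
\begin{equation}\label{RTT}
R_{12}(x,y)\,T_1(x)\,T_2(y)=T_2(y)\,T_1(x)\,R_{12}(x,y).
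\end{equation}
The matrices $R$ and $T$ are even, so they commute with numerical matrices acting in other
spaces. The super-trace over all auxiliary spaces is cyclic with respect to even numerical
matrices. It is multiplicative on factors that involve disjoint sets of spaces, since only
diagonal matrix units contribute to it. In a single space,
\begin{equation}\label{strTE}
\str\big(T(x)\,\EE_{ji}\big)=(-1)^{[j]}\,T_{ij}(x).
\end{equation}
Multiplying \eqref{RTT} by $\EE_{ji}\otimes\EE_{ji}$ and taking the super-trace gives
\begin{equation}\label{exch}
f_{[i]}(x,y)\,T_{ij}(x)T_{ij}(y)=(-1)^{[i]+[j]}f_{[j]}(x,y)\,T_{ij}(y)T_{ij}(x).
\end{equation}
Thus an even entry commutes with itself at different arguments, while an odd entry with $i<j$
satisfies $h(x,y)T_{ij}(x)T_{ij}(y)=h(y,x)T_{ij}(y)T_{ij}(x)$.

\subsubsection*{Notation}

A bar denotes an ordered set, $\bx=\{x_1,\dots,x_n\}$. We write $\bx_k=\bx\setminus\{x_k\}$
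and $\bx+t=\{x_1+t,\dots,x_n+t\}$. A set in an argument of $f$, $g$, $h$, $\lambda_i$ or of an
even entry $T_{ij}$ stands for the product over its elements. For an odd entry with $i<j$ we
put
\[
\TT_{ij}(\bx)=\frac{T_{ij}(x_1)\cdots T_{ij}(x_n)}{H(\bx)},\qquad
H(\bx)=\prod_{p>q}h(x_p,x_q).
\]
By \eqref{exch}, $\TT_{ij}(\bx)$ is symmetric in $\bx$. In particular, for every $k$,
\begin{equation}\label{pull}
h(\bx_k,x_k)\,\TT_{ij}(\bx)=T_{ij}(x_k)\,\TT_{ij}(\bx_k).
\end{equation}

\section{Bethe vectors}\label{sec:BV}

\subsection{Super-trace formula}

The Bethe parameters $\bu=\{u_1,\dots,u_a\}$ and $\bv=\{v_1,\dots,v_b\}$ are independent
variables, and we allow coefficients in the field $\CC(\bu,\bv)$. We attach to them auxiliary
spaces $1,\dots,a$ and $1',\dots,b'$, and set
\begin{gather*}
T_{\bu}=T_1(u_1)\cdots T_a(u_a),\qquad T_{\bv}=T_{1'}(v_1)\cdots T_{b'}(v_b),\qquad
\cE=\EE_{21}^{(1)}\cdots\EE_{21}^{(a)}\,\EE_{32}^{(1')}\cdots\EE_{32}^{(b')},\\
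\RR(t)=(R_{1'a}\cdots R_{1'1})\cdots(R_{b'a}\cdots R_{b'1}),\qquad
R_{j'k}=R_{j'k}(v_j+t,u_k).
\end{gather*}
Let $\Omega$ be a singular vector: $T_{ii}(x)\Omega=\lambda_i(x)\Omega$, and
$T_{ij}(x)\Omega=0$ for $i>j$. The BVs are defined by \cite{BR,PRS}
\begin{equation}\label{Phi}
\Phi_{a,b}(\bu,\bv)=N\str\big[T_{\bu}\,T_{\bv}\,\RR(0)\,\cE\big]\,\Omega,\qquad
N=\begin{cases}(-1)^b/H(\bv)&\text{for }Y(2|1),\\
(-1)^a/H(\bu)&\text{for }Y(1|2).\end{cases}
\end{equation}

\subsection{A one-parameter deformation}

We introduce the operators
\begin{equation}\label{UV}
U_{a,b}(\bu,\bv|t)=N\str\big[T_{\bu}\,T_{\bv}\,\RR(t)\,\cE\big],\qquad
V_{a,b}(\bu,\bv|t)=N\str\big[T_{\bv}\,T_{\bu}\,\cE\,\RR(t)\big].
\end{equation}
Repeated use of \eqref{RTT} gives $T_{\bu}T_{\bv}\RR(0)=\RR(0)T_{\bv}T_{\bu}$. Hence, by
cyclicity,
\begin{equation}\label{t=0}
\Phi_{a,b}(\bu,\bv)=U_{a,b}(\bu,\bv|0)\,\Omega=V_{a,b}(\bu,\bv|0)\,\Omega .
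\end{equation}
For $t\neq0$ the two operators differ. They will give the two explicit expressions.

\begin{lemma}\label{lem:sym}
In both gradings, $U_{a,b}(\bu,\bv|t)$ and $V_{a,b}(\bu,\bv|t)$ are symmetric in $\bu$ and
symmetric in $\bv$.
\end{lemma}

\begin{proof}
Let $x,y$ be consecutive elements of $\bu$ or of $\bv$. Consider the invertible matrix
$\check R=PR(x,y)=P+g(x,y)$ acting in their two spaces. Conjugation by $\check R$ exchanges
$x$ and $y$ in $T_{\bu}$ and $T_{\bv}$, by \eqref{RTT}. It does so in $\RR(t)$ by the
Yang--Baxter equation, because $R(x+t,y+t)=R(x,y)$. It also does so in $N\cE$. Indeed, by
\eqref{PEE} it fixes $\cE$ if the matrix units in the two spaces are even, and then $N$ does
not involve $x,y$. If they are odd, it multiplies $\cE$ by
\[
\frac{g(x,y)-1}{g(x,y)+1}=\frac{h(y,x)}{h(x,y)},
\]
which turns the factor $1/h(y,x)$ of $N$ into $1/h(x,y)$. Since the super-trace is invariant
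under this conjugation, the lemma follows.
\end{proof}

All functions of $t$ in this paper are finite sums of $t$-independent products of entries of
$T$, with rational coefficients. Suppose that such a function $F$ is finite at infinity, and
that its only singularities are at most simple poles at the $ab$ distinct points $t=u_k-v_j$.
Then its partial fraction expansion is
\begin{equation}\label{pf}
F(t)=F(\infty)+\sum_{j=1}^b\sum_{k=1}^a g(v_j+t,u_k)\,\res_{jk}F,\qquad
\res_{jk}F:=\lim_{t\to u_k-v_j}\frac{F(t)}{g(v_j+t,u_k)} .
\end{equation}
This applies to $U_{a,b}$ and $V_{a,b}$, since each $R_{j'k}$ occurs once in $\RR(t)$ and
$\RR(\infty)=1$.

\section{Recursion formulas for the deformed super-trace}\label{sec:rec}

\begin{prop}\label{prop:rec}
Let $C_{jk}(t)=g(v_j+t,u_k)\,f(u_k,\bu_k)\,g(\bv_j,v_j)$. In $Y(2|1)$ we have
\begin{align}
U_{a,b}(\bu,\bv|t)&=T_{12}(\bu)\TT_{23}(\bv)
+\sum_{j,k}C_{jk}(t)\,T_{13}(u_k)\,U_{a-1,b-1}(\bu_k,\bv_j|u_k-v_j)\,T_{22}(v_j),
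\label{recU}\\
V_{a,b}(\bu,\bv|t)&=\TT_{23}(\bv)T_{12}(\bu)
+\sum_{j,k}C_{jk}(t)\,T_{13}(v_j)\,V_{a-1,b-1}(\bu_k,\bv_j|u_k-v_j)\,T_{22}(u_k).
\label{recV}
\end{align}
\end{prop}

\begin{proof}
These are the expansions \eqref{pf}. The values at infinity follow from \eqref{strTE}. By
lemma~\ref{lem:sym}, it remains to compute one residue of each operator. Below, a superscript
$\circ$ means that the two spaces of the singular $R$-matrix, and their parameters, are
omitted.

For $U_{a,b}$ we take $t=u_1-v_b$, the pole of the rightmost factor of $\RR(t)$. Since
$R$-matrices in disjoint spaces commute,
\[
\RR(t)=\RR^\circ\,(R_{1'1}\cdots R_{(b-1)'1})\,(R_{b'a}\cdots R_{b'2})\,R_{b'1}.
\]
Taking the residue replaces $R_{b'1}$ by $P_{1b'}$. We move this permutation to the left
through the two brackets. Their factors become $R_{j'b'}(v_j,v_b)$ and $R_{1k}(u_1,u_k)$,
which act on $\cE$ as scalars by \eqref{PEE}. Therefore
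\begin{equation}\label{cornerU}
\res_{b1}\,\RR(t)\,\cE=f_{[2]}(u_1,\bu_1)\,f_{[3]}(\bv_b,v_b)\;\RR^\circ\,P_{1b'}\,\cE .
\end{equation}
For $V_{a,b}$ we take $t=u_a-v_1$, the pole of the leftmost factor, and write
\[
\RR(t)=R_{1'a}\,(R_{1',a-1}\cdots R_{1'1})\,(R_{2'a}\cdots R_{b'a})\,\RR^\circ .
\]
Moving $P_{a1'}$ to the right turns the factors in brackets into $R_{ak}(u_a,u_k)$ and
$R_{j'1'}(v_j,v_1)$, so that
\begin{equation}\label{cornerV}
\res_{1a}\,\cE\,\RR(t)=f_{[1]}(u_a,\bu_a)\,f_{[2]}(\bv_1,v_1)\;\cE\,P_{a1'}\,\RR^\circ .
\end{equation}
Formulas \eqref{cornerU} and \eqref{cornerV} hold in both gradings.

In $Y(2|1)$ the matrix $\EE_{21}$ is even and $\EE_{32}$ is odd, so \eqref{PEF} gives
\[
P_{1b'}\,\cE=(-1)^{b-1}\,\EE_{31}^{(1)}\,\cE^\circ\,\EE_{22}^{(b')},\qquad
\cE\,P_{a1'}=\EE_{31}^{(1')}\,\cE^\circ\,\EE_{22}^{(a)} .
\]
In each case the two distinguished spaces have decoupled from the others, and they carry the
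first and the last monodromy matrix in \eqref{UV}. By \eqref{strTE}, their super-traces give
$-T_{13}$ on the left and $T_{22}$ on the right. The normalization is
$N=-N^\circ/h(v_b,\bv_b)$ in the first case and $N=-N^\circ/h(\bv_1,v_1)$ in the second.
Finally,
\[
(-1)^{b-1}\,\frac{f(v_b,\bv_b)}{h(v_b,\bv_b)}=g(\bv_b,v_b),\qquad
\frac{f(\bv_1,v_1)}{h(\bv_1,v_1)}=g(\bv_1,v_1).
\]
We obtain
\begin{align*}
\res_{b1}U_{a,b}&=f(u_1,\bu_1)\,g(\bv_b,v_b)\;
T_{13}(u_1)\,U_{a-1,b-1}(\bu_1,\bv_b|u_1-v_b)\,T_{22}(v_b),\\
\res_{1a}V_{a,b}&=f(u_a,\bu_a)\,g(\bv_1,v_1)\;
T_{13}(v_1)\,V_{a-1,b-1}(\bu_a,\bv_1|u_a-v_1)\,T_{22}(u_a),
\end{align*}
as required.
\end{proof}

The sums in \eqref{recU} and \eqref{recV} are empty when $ab=0$. Hence each recursion has a
unique solution, by induction on $\min(a,b)$.

\section{Explicit formulas for the Bethe vectors of $Y(2|1)$}\label{sec:expl}

For two sets of the same cardinality $\ell$, define
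\begin{align}
Z_\ell(\bv|\bu)&=g(\bv,\bu)\,h(\bu,\bu),\label{Z}\\
K_\ell(\bv|\bu)&=\prod_{p>q}g(v_p,v_q)\,g(u_q,u_p)\;\cdot\;h(\bv,\bu)\,
\det_{\ell}\left(\frac{g(v_j,u_k)}{h(v_j,u_k)}\right),\label{K}
\end{align}
with $Z_0=K_0=1$. The second function is the Izergin determinant. Both are symmetric in $\bu$
and in $\bv$. The main result is the following.

\begin{prop}[{\cite[proposition 7.1]{PRS}}]\label{prop:main}
The Bethe vectors \eqref{Phi} of $Y(2|1)$ are given by
\begin{align}
\Phi_{a,b}(\bu,\bv)&=\sum Z_\ell(\bv_\so|\bu_\so)\,f(\bu_\so,\bu_\st)\,g(\bv_\st,\bv_\so)\;
\TT_{13}(\bu_\so)\,T_{12}(\bu_\st)\,\TT_{23}(\bv_\st)\,\lambda_2(\bv_\so)\,\Omega,
\label{main1}\\
\Phi_{a,b}(\bu,\bv)&=\sum K_\ell(\bv_\so|\bu_\so)\,f(\bu_\so,\bu_\st)\,g(\bv_\st,\bv_\so)\;
\TT_{13}(\bv_\so)\,\TT_{23}(\bv_\st)\,T_{12}(\bu_\st)\,\lambda_2(\bu_\so)\,\Omega.
\label{main2}
\end{align}
The sums run over all partitions $\bu\Rightarrow\{\bu_\so,\bu_\st\}$ and
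$\bv\Rightarrow\{\bv_\so,\bv_\st\}$ such that $\#\bu_\so=\#\bv_\so=\ell$, for
$0\le\ell\le\min(a,b)$.
\end{prop}

We shall prove the operator identities
\begin{align}
U_{a,b}(\bu,\bv|t)&=\sum Z_\ell(\bv_\so+t|\bu_\so)\,f(\bu_\so,\bu_\st)\,g(\bv_\st,\bv_\so)\;
\TT_{13}(\bu_\so)\,T_{12}(\bu_\st)\,\TT_{23}(\bv_\st)\,T_{22}(\bv_\so),\label{opU}\\
V_{a,b}(\bu,\bv|t)&=\sum K_\ell(\bv_\so+t|\bu_\so)\,f(\bu_\so,\bu_\st)\,g(\bv_\st,\bv_\so)\;
\TT_{13}(\bv_\so)\,\TT_{23}(\bv_\st)\,T_{12}(\bu_\st)\,T_{22}(\bu_\so).\label{opV}
\end{align}
In view of \eqref{t=0}, the proposition follows by setting $t=0$ and acting on $\Omega$.

\subsection{Poles of the coefficients}

\begin{lemma}\label{lem:ZK}
Let $\#\bu=\#\bv=\ell\ge1$. The functions $Z_\ell(\bv+t|\bu)$ and $K_\ell(\bv+t|\bu)$ vanish
at $t=\infty$, and their only singularities are simple poles at $t=u_k-v_j$. The residues are
\begin{align}
\res_{jk}Z_\ell(\bv+t|\bu)&=f(u_k,\bu_k)\,g(\bv_j,v_j)\;h(\bu_k,u_k)\,
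Z_{\ell-1}(\bv_j+u_k-v_j|\bu_k),\label{resZ}\\
\res_{jk}K_\ell(\bv+t|\bu)&=f(u_k,\bu_k)\,g(\bv_j,v_j)\;h(\bv_j,v_j)\,
K_{\ell-1}(\bv_j+u_k-v_j|\bu_k).\label{resK}
\end{align}
\end{lemma}

\begin{proof}
For $Z_\ell$ everything is read off from \eqref{Z}, using $h(u_k,u_k)=1$. For $K_\ell$ we write
\[
K_\ell(\bv|\bu)=g(\bv,\bu)\,\prod_{p>q}g(v_p,v_q)\,g(u_q,u_p)\;
\det_\ell\left(\frac{h(v_j,\bu_k)}{g(v_j,\bu_k)}\right).
\]
This determinant is a polynomial of total degree at most $2\ell(\ell-1)$, antisymmetric in
$\bu$ and in $\bv$. So $K_\ell$ is $g(\bv,\bu)$ times a polynomial of total degree at most
$\ell(\ell-1)$. This locates the poles and shows that $K_\ell(\bv+t|\bu)=O(t^{-\ell})$.

By symmetry, it is enough to check \eqref{resK} for $j=k=\ell$. At $t=u_\ell-v_\ell$ only the
entry $(\ell,\ell)$ of the determinant in \eqref{K} is singular. The residue is therefore
$K_{\ell-1}$ times
\[
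g(v_\ell,\bv_\ell)\,g(\bu_\ell,u_\ell)\,h(u_\ell,\bu_\ell)\,h(\bv_\ell,v_\ell)
=f(u_\ell,\bu_\ell)\,g(\bv_\ell,v_\ell)\,h(\bv_\ell,v_\ell),
\]
where two signs $(-1)^{\ell-1}$ have cancelled.
\end{proof}

\subsection{Proof of the operator identities}\label{sec:proof}

We show that the sums in \eqref{opU} and \eqref{opV} satisfy the recursions \eqref{recU} and
\eqref{recV}. By lemma~\ref{lem:ZK}, the expansion \eqref{pf} applies to both sums, and only
the terms with $\ell=0$ survive at infinity. These terms are $T_{12}(\bu)\TT_{23}(\bv)$ and
$\TT_{23}(\bv)T_{12}(\bu)$.

A term has a pole at $t=u_k-v_j$ only if $\bu_\so=\{u_k,\bu_\qo\}$ and
$\bv_\so=\{v_j,\bv_\qo\}$ for some subsets $\bu_\qo$, $\bv_\qo$. For such a term, the factors
$h$ in \eqref{resZ} and \eqref{resK} are the ones needed in \eqref{pull}. With $t_0=u_k-v_j$
we get
\begin{align*}
\res_{jk}Z_\ell(\bv_\so+t|\bu_\so)\,\TT_{13}(\bu_\so)
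&=f(u_k,\bu_\qo)\,g(\bv_\qo,v_j)\;T_{13}(u_k)\;
Z_{\ell-1}(\bv_\qo+t_0|\bu_\qo)\,\TT_{13}(\bu_\qo),\\
\res_{jk}K_\ell(\bv_\so+t|\bu_\so)\,\TT_{13}(\bv_\so)
&=f(u_k,\bu_\qo)\,g(\bv_\qo,v_j)\;T_{13}(v_j)\;
K_{\ell-1}(\bv_\qo+t_0|\bu_\qo)\,\TT_{13}(\bv_\qo).
\end{align*}
The other scalar factors combine with these according to
\[
f(u_k,\bu_\qo)\,g(\bv_\qo,v_j)\cdot f(\bu_\so,\bu_\st)\,g(\bv_\st,\bv_\so)
=f(u_k,\bu_k)\,g(\bv_j,v_j)\cdot f(\bu_\qo,\bu_\st)\,g(\bv_\st,\bv_\qo).
\]
Moreover $T_{22}(\bv_\so)=T_{22}(\bv_\qo)T_{22}(v_j)$ and
$T_{22}(\bu_\so)=T_{22}(\bu_\qo)T_{22}(u_k)$. We can thus take out of the sum the scalar
$f(u_k,\bu_k)g(\bv_j,v_j)$, the leftmost operator $T_{13}$ and the rightmost operator $T_{22}$.
What remains is the original sum for the partitions $\bu_k\Rightarrow\{\bu_\qo,\bu_\st\}$ and
$\bv_j\Rightarrow\{\bv_\qo,\bv_\st\}$, evaluated at $t=t_0$.

These are the recursions \eqref{recU} and \eqref{recV}. Their solutions being unique,
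\eqref{opU}, \eqref{opV} and proposition~\ref{prop:main} are proved.\qed

\section{The case of $Y(1|2)$ and the dual Bethe vectors}\label{sec:rest}

We now mark the objects of $Y(1|2)$ with a tilde. All sums over partitions are as in
proposition~\ref{prop:main}.

\begin{prop}[{\cite[proposition 8.1]{PRS}}]\label{prop:12}
The Bethe vectors \eqref{Phi} of $Y(1|2)$ are given by
\begin{align*}
\wt\Phi_{a,b}(\bu,\bv)&=(-1)^b\sum Z_\ell(\bu_\so|\bv_\so)\,f(\bv_\so,\bv_\st)\,
g(\bu_\st,\bu_\so)\;\wt\TT_{13}(\bv_\so)\,\wt T_{23}(\bv_\st)\,\wt\TT_{12}(\bu_\st)\,
\wt\lambda_2(\bu_\so)\,\wt\Omega\\
&=(-1)^b\sum K_\ell(\bu_\so|\bv_\so)\,f(\bv_\so,\bv_\st)\,g(\bu_\st,\bu_\so)\;
\wt\TT_{13}(\bu_\so)\,\wt\TT_{12}(\bu_\st)\,\wt T_{23}(\bv_\st)\,
\wt\lambda_2(\bv_\so)\,\wt\Omega .
\end{align*}
\end{prop}

\begin{proof}
We start from \eqref{cornerU} and \eqref{cornerV}. Now $\EE_{21}$ is odd and $\EE_{32}$ is
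even, so \eqref{PEF} gives
\[
P_{1b'}\,\cE=-\EE_{31}^{(1)}\,\cE^\circ\,\EE_{22}^{(b')},\qquad
\cE\,P_{a1'}=(-1)^a\,\EE_{31}^{(1')}\,\cE^\circ\,\EE_{22}^{(a)} .
\]
The two decoupled spaces contribute $-\wt T_{13}$ and $-\wt T_{22}$. The normalization is
$N=-N^\circ/h(\bu_1,u_1)$ in the first case and $N=-N^\circ/h(u_a,\bu_a)$ in the second. The
scalar factors of the residues are therefore $f(v_b,\bv_b)g(\bu_1,u_1)$ and
$f(v_1,\bv_1)g(\bu_a,u_a)$. With
$\wt C_{jk}(t)=g(v_j+t,u_k)f(v_j,\bv_j)g(\bu_k,u_k)$, lemma~\ref{lem:sym} and \eqref{pf} give
\begin{align*}
\wt U_{a,b}(\bu,\bv|t)&=(-1)^b\,\wt\TT_{12}(\bu)\wt T_{23}(\bv)
+\sum_{j,k}\wt C_{jk}(t)\,\wt T_{13}(u_k)\,\wt U_{a-1,b-1}(\bu_k,\bv_j|u_k-v_j)\,
\wt T_{22}(v_j),\\
\wt V_{a,b}(\bu,\bv|t)&=(-1)^b\,\wt T_{23}(\bv)\wt\TT_{12}(\bu)
+\sum_{j,k}\wt C_{jk}(t)\,\wt T_{13}(v_j)\,\wt V_{a-1,b-1}(\bu_k,\bv_j|u_k-v_j)\,
\wt T_{22}(u_k).
\end{align*}
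Since $g(v_j-t,u_k)=-g(u_k+t,v_j)$, the operators $(-1)^b\,\wt V_{a,b}(\bu,\bv|{-t})$ and
$(-1)^b\,\wt U_{a,b}(\bu,\bv|{-t})$ satisfy \eqref{recU} and \eqref{recV} respectively, after
the substitution
\[
\bu\leftrightarrow\bv,\qquad
(T_{12},T_{23},T_{13},T_{22})\to(\wt T_{23},\wt T_{12},\wt T_{13},\wt T_{22}).
\]
The only property of the operators used in section~\ref{sec:proof} is the symmetry of the
products $T_{12}(\bx)$, $\TT_{23}(\bx)$, $\TT_{13}(\bx)$ and $T_{22}(\bx)$. By \eqref{exch},
it survives this substitution. So the solutions are the sums \eqref{opU} and \eqref{opV} with
the same substitution, and we conclude by \eqref{t=0}.
\end{proof}

Dual BVs are defined in \cite{PRS} by means of the transposition antimorphism
\[
\psi\big(T_{ij}(x)\big)=(-1)^{[i][j]+[i]}\,T_{ji}(x),\qquad
\psi(AB)=(-1)^{[A][B]}\,\psi(B)\,\psi(A).
\]
Let $\bx^*$ be the set $\bx$ in reverse order. Let $\Omega^\dag$ satisfy
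$\Omega^\dag T_{ii}(x)=\lambda_i(x)\Omega^\dag$, and $\Omega^\dag T_{ij}(x)=0$ for $i<j$. The
dual BV is the image of $\Phi_{a,b}(\bu^*,\bv^*)$ under $\psi$, that is,
\[
\Psi_{a,b}(\bu,\bv)=\Omega^\dag\,\psi\big(U_{a,b}(\bu^*,\bv^*|0)\big),
\]
and likewise in $Y(1|2)$. For an odd entry with $i<j$ we set
$\TT_{ji}(\bx)=T_{ji}(x_1)\cdots T_{ji}(x_n)/H(\bx^*)$.

\begin{prop}[{\cite[proposition 8.2]{PRS}}]
Let $\epsilon_n=(-1)^{n(n-1)/2}$. The dual Bethe vectors of $Y(2|1)$ are
\begin{align*}
\Psi_{a,b}(\bu,\bv)&=\epsilon_b\,\Omega^\dag\sum Z_\ell(\bv_\so|\bu_\so)\,f(\bu_\so,\bu_\st)\,
g(\bv_\st,\bv_\so)\,\lambda_2(\bv_\so)\;
\TT_{32}(\bv_\st)\,T_{21}(\bu_\st)\,\TT_{31}(\bu_\so)\\
&=\epsilon_b\,\Omega^\dag\sum K_\ell(\bv_\so|\bu_\so)\,f(\bu_\so,\bu_\st)\,
g(\bv_\st,\bv_\so)\,\lambda_2(\bu_\so)\;
T_{21}(\bu_\st)\,\TT_{32}(\bv_\st)\,\TT_{31}(\bv_\so),
\end{align*}
and those of $Y(1|2)$ are
\begin{align*}
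\wt\Psi_{a,b}(\bu,\bv)&=(-1)^b\epsilon_a\,\wt\Omega^\dag\sum Z_\ell(\bu_\so|\bv_\so)\,
f(\bv_\so,\bv_\st)\,g(\bu_\st,\bu_\so)\,\wt\lambda_2(\bu_\so)\;
\wt\TT_{21}(\bu_\st)\,\wt T_{32}(\bv_\st)\,\wt\TT_{31}(\bv_\so)\\
&=(-1)^b\epsilon_a\,\wt\Omega^\dag\sum K_\ell(\bu_\so|\bv_\so)\,
f(\bv_\so,\bv_\st)\,g(\bu_\st,\bu_\so)\,\wt\lambda_2(\bv_\so)\;
\wt T_{32}(\bv_\st)\,\wt\TT_{21}(\bu_\st)\,\wt\TT_{31}(\bu_\so).
\end{align*}
\end{prop}

\begin{proof}
Apply $\psi$ to the operator identities at $t=0$, where $U_{a,b}=V_{a,b}$. By symmetry, we may
first write each product $\TT_{ij}(\bx)$ as $\TT_{ij}(\bx^*)$. For $i\le j$ we have
$\psi(T_{ij})=T_{ji}$ in both gradings. Every monomial contains $b$ odd entries in $Y(2|1)$ and
$a$ odd entries in $Y(1|2)$. Reversing it therefore produces the sign $\epsilon_b$ or
$\epsilon_a$, and turns $\TT_{ij}(\bx^*)$ into $\TT_{ji}(\bx)$. The operators $T_{22}$ now
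stand on the left, where they act on the dual singular vector by their eigenvalues.
\end{proof}

\end{document}
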